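\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Real}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CP}{P_l(\mathbb{C})}
\newcommand{\HP}{P_l(\mathbb{H})}
\newcommand{\Ca}{P_2(\mathrm{Cay})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Fractional integrals on manifolds with symmetries]{Fractional integrals on compact manifolds with symmetries: the complete range of mixed norm estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact group of isometries of a compact Riemannian manifold gives rise to mixed norm spaces $L^p(L^r)$, where $r$ measures integrability along the orbits and $p$ across them. We determine all $\sigma>0$ and $1\le p,q,r,s\le\infty$, endpoints included, for which the fractional integral of order $\sigma$ is bounded, or compact, from $L^p(L^r)$ into $L^q(L^s)$. The result covers compact symmetric spaces of every rank. In rank one with $r=s=2$ we obtain the optimal form of the theorems of Ciaurri, Roncal and Stinga.
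\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $n$ without boundary. Let $G$ be a compact Lie group, possibly disconnected, which acts smoothly on $M$ by isometries and has more than one orbit. Some examples are
\begin{enumerate}
\item a sphere or a projective space, with the isometries that fix a point;
\item a symmetric space of compact type and any rank, with its isotropy group;
\item a compact connected Lie group, acting on itself by conjugation;
\item the sphere $\S^n$, with any non-transitive closed subgroup of $O(n+1)$.
\end{enumerate}
We fix $\kappa>0$ and put $-\Delta_M=-\tilde\Delta_M+\kappa$, where $\tilde\Delta_M$ is the Laplace--Beltrami operator. Our subject is the fractional integral $(-\Delta_M)^{-\sigma/2}$, $\sigma>0$, on the spaces $L^p(L^r(M))$, $1\le p,r\le\infty$, defined by the norms
$$\|f\|_{p,r}=\|N_rf\|_{L^p(M)},\qquad N_rf(x)=\|g\mapsto f(gx)\|_{L^r(G)}.$$
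Here $G$ carries its Haar probability measure. In example (1) these are the radial-angular norms of geodesic polar coordinates.

Fractional integration in mixed norms goes back to A. Benedek and R. Panzone \cite{BP}, who worked on products of Euclidean spaces. Their range of exponents was enlarged by D. R. Adams and R. J. Bagby \cite{AB}, and the exact range was found by T. Chen and W. Sun \cite{CS}. For radial-angular norms on $\Real^n$, P. D'Ancona and R. Luc\`a \cite{DL} gave sufficient conditions for inequalities with power weights. In the borderline case they assume $1<p\le q<\infty$.

On manifolds, E. Hebey and M. Vaugon \cite{HV} showed that Sobolev embeddings improve for $G$-invariant functions, the dimension being replaced by the largest codimension of an orbit. H. Tan and Z. Yang \cite{TY} recently obtained a fractional version, again for invariant functions. Functions with no invariance were considered by \'O. Ciaurri, L. Roncal and P. R. Stinga \cite{CRS} on the compact symmetric spaces of rank one (see \cite{CRS2} for Riesz transforms). For $M=\S^d$ or $P_d(\Real)$ they proved that $(-\Delta_M)^{-\sigma/2}$ maps $L^p(L^2(M))$ into $L^q(L^2(M))$ if
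\begin{equation}\label{old}
0<\sigma<1,\qquad \frac{2d}{d+1}<p\le q<\frac{2d}{d-1},\qquad \frac1p-\frac1q\le\frac\sigma d,
\end{equation}
and they gave a similar sufficient condition on the other projective spaces.

Here we solve the problem for every pair $(M,G)$, every order and all four exponents. Given $1\le p,q,r,s\le\infty$, set
$$a=\Big(\frac1p-\frac1q\Big)_+,\qquad b=\Big(\frac1r-\frac1s\Big)_+,\qquad
\sigma_0=\max_{x\in M}\big\{(n-\dim Gx)\,a+(\dim Gx)\,b\big\}.$$
We call an orbit \emph{critical} if it attains this maximum. Some endpoints depend on the condition
\begin{equation}\label{F}
\text{no critical orbit is a finite set.}
\end{equation}

\begin{thm}[Compact group actions]\label{Thm:main}
Let $\sigma>0$ and $1\le p,q,r,s\le\infty$. The operator
$$(-\Delta_M)^{-\sigma/2}:L^p(L^r(M))\longrightarrow L^q(L^s(M))$$
is bounded if and only if either $\sigma>\sigma_0$, or $\sigma=\sigma_0$ and one of the following holds:
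\begin{enumerate}[\upshape(i)]
\item $1<p<q<\infty$;
\item $q\le p$, $p>1$, $q<\infty$, and $1<r<s<\infty$;
\item $p=1$, $1<r\le q<\infty$, $r<s$, and \eqref{F};
\item $q=\infty$, $1<p\le s<\infty$, $r<s$, and \eqref{F};
\item $p=1$, $q=\infty$, $1<r<s<\infty$, and \eqref{F}.
\end{enumerate}
It is compact if and only if $\sigma>\sigma_0$.
\end{thm}

To state the consequences, let $\mathcal R(\sigma,N)$ be the set of pairs $(p,q)\in[1,\infty]^2$ such that
$$\frac1p-\frac1q<\frac\sigma N,\qquad\text{or}\qquad \frac1p-\frac1q=\frac\sigma N\ \text{ and }\ 1<p<q<\infty.$$

\begin{thm}[Symmetric spaces of any rank]\label{Thm:sym}
Let $M$ be a Riemannian symmetric space of compact type, dimension $n$ and rank $k$, and let $G$ be the isotropy group of a point. Then Theorem \ref{Thm:main} holds with
$$\sigma_0=ka+(n-k)\max\{a,b\},$$
and \eqref{F} is equivalent to $a<b$. In particular, for any $1\le r\le\infty$, the operator $(-\Delta_M)^{-\sigma/2}$ is bounded from $L^p(L^r(M))$ into $L^q(L^r(M))$ if and only if $(p,q)\in\mathcal R(\sigma,n)$.
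\end{thm}

Thus on $\S^d$ and $P_d(\Real)$ the exact replacement for \eqref{old} is $(p,q)\in\mathcal R(\sigma,d)$. The conclusion of \cite{CRS} improves as well. When $1/p-1/q=\sigma/d$ and $1<p<q<\infty$, the space $L^p(L^2)$ is mapped into $L^q(L^s)$ precisely when $1/2-1/s\le\sigma/d$.

On the remaining projective spaces, the mixed norm of \cite{CRS} is not built on geodesic polar coordinates but on a map onto a ball due to T. O. Sherman \cite{Sherman}. We denote it by $[f]_p$ and recall it in Section \ref{Section:symmetric}. The exact range for this quantity is as follows.

\begin{thm}[Projective spaces in Sherman's coordinates]\label{Thm:proj}
Let $M$ be $\CP$ or $\HP$, $l\ge2$, or $\Ca$, and let $(d,m)$ be $(2,l-2)$, $(4,2l-3)$ or $(8,3)$, respectively. Normalize $-\Delta_M$ as in \cite{CRS}, and let $\sigma>0$ and $1\le p,q\le\infty$. The inequality $[(-\Delta_M)^{-\sigma/2}f]_q\le C[f]_p$ holds for all $f\in L^1(M)$ if and only if $(p,q)\in\mathcal R(\sigma,\max\{2m+2,2d\})$.
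\end{thm}

This comes from the optimal version of the vector-valued estimate \cite[Theorem 1.4]{CRS}. Let $\J^{\alpha,\beta}$ be the Jacobi operator on $(0,\pi)$. It has eigenfunctions $P_i^{(\alpha,\beta)}(\cos\theta)$ and eigenvalues $(i+\frac{\alpha+\beta+1}2)^2$, $i\ge0$, and it is self-adjoint with respect to $d\mu_{\alpha,\beta}=(\sin\frac\theta2)^{2\alpha+1}(\cos\frac\theta2)^{2\beta+1}d\theta$.

\begin{thm}\label{Thm:Jacobi}
Let $\alpha,\beta\ge-1/2$, $\alpha+\beta>-1$, $\sigma>0$ and $1\le p,q,r\le\infty$. Take any sequences $\alpha_j\ge\alpha$ and $\beta_j\ge\beta$ with $(\alpha_0,\beta_0)=(\alpha,\beta)$, and put $u_j=(\sin\frac\theta2)^{\alpha_j-\alpha}(\cos\frac\theta2)^{\beta_j-\beta}$. Then
$$\Big\|\,\big\|\big(u_j(\J^{\alpha_j,\beta_j})^{-\sigma/2}(u_j^{-1}f_j)\big)_j\big\|_{\ell^r}\Big\|_{L^q(d\mu_{\alpha,\beta})}\le C\,\Big\|\,\|(f_j)_j\|_{\ell^r}\Big\|_{L^p(d\mu_{\alpha,\beta})}$$
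holds if and only if $(p,q)\in\mathcal R(\sigma,2\max\{\alpha,\beta\}+2)$. The constant is independent of $r$ and of the sequences $(\alpha_j)$, $(\beta_j)$.
\end{thm}

The principal new result is Theorem \ref{Thm:main}. If \eqref{F} is deleted, (i)--(v) become the conditions of Chen and Sun for a product of two Euclidean spaces. A group action is not a product near a singular orbit, where the neighbouring orbits collapse, in higher rank at several different rates. This is the origin of the maximum in $\sigma_0$ and of condition \eqref{F}. We use neither separation of variables nor a description of the singular set. The geometry enters the upper bounds only through two volume functions, which we control uniformly on $M$.

Several tools are borrowed. Young's inequality on the group is used as in \cite{DL}. The pointwise summation is L. I. Hedberg's \cite{Hedberg}. Lemma \ref{Lem:max} is the extrapolation argument of J. L. Rubio de Francia \cite{Rubio}, which was applied to radial-angular norms in \cite{DO}. Lemma \ref{Lem:lac}(a) is a form of B. Jawerth's embedding \cite{Jawerth}. Theorems \ref{Thm:proj} and \ref{Thm:Jacobi} lie much closer to known results. The scalar case of Theorem \ref{Thm:Jacobi} is due to A. Nowak and L. Roncal \cite{NR}, and we reduce to it by a kernel comparison that, for $\alpha,\beta\ge0$, is contained in work of Nowak and P. Sj\"ogren \cite[Section 3]{NS}.

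Section \ref{Section:actions} contains the proof of Theorem \ref{Thm:main}, and Section \ref{Section:Jacobi} that of Theorem \ref{Thm:Jacobi}. Symmetric spaces are treated in Section \ref{Section:symmetric}.

\section{Fractional integrals for compact group actions}\label{Section:actions}

After rescaling the metric we assume that $M$ has diameter $1$. We write $\rho$ for the distance, $B(x,t)$ for closed balls, and $|\cdot|$ for the measure on $M$ or on $G$, so that $|B(x,t)|\sim\min\{t,1\}^n$. Unless we say otherwise, the constants in $\lesssim$ and $\sim$ depend only on $M$, $G$, $\kappa$, $\sigma$ and the exponents. Functions are Borel measurable, and $t_j=2^{-j}$ for $j\ge0$.

Let $e_-$ and $e_+$ be the least and the greatest dimension of an orbit. An orbit of dimension $n$ would be open and closed, so $e_+<n$. Observe that
\begin{equation}\label{sigma0}
\sigma_0=na+e_+(b-a)\quad\text{if }b\ge a,\qquad \sigma_0=na+e_-(b-a)\quad\text{if }b\le a.
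\end{equation}

\subsection{The mixed norm spaces}

The function $N_rf$ is $G$-invariant, and
\begin{equation}\label{Fubini}
\int_Mf(x)\,dx=\int_M\int_Gf(gx)\,dg\,dx,\qquad f\ge0.
\end{equation}
In particular $|f|\le N_\infty f$ a.e. The spaces $L^p(L^r(M))$ decrease as $p$ or $r$ grows, and they lie between $L^\infty(M)$ and $L^1(M)$. Moreover,
$$\|f\|_{p,r}=\sup\Big\{\int_M|f|\varphi:\ \varphi\ge0,\ \|\varphi\|_{p',r'}\le1\Big\}.$$
Indeed, one inequality follows from \eqref{Fubini} and H\"older's inequality. For the other, when $f$ is bounded and $r<\infty$, take $\varphi=(|f|/N_rf)^{r-1}H$ on $\{N_rf>0\}$, with $H\ge0$ invariant and $\|H\|_{p'}\le1$. Unbounded $f$ and $r=\infty$ follow by monotone convergence.

Hence an operator with a nonnegative symmetric kernel maps $L^p(L^r)$ boundedly into $L^q(L^s)$ if and only if it maps $L^{q'}(L^{s'})$ boundedly into $L^{p'}(L^{r'})$. This duality preserves $a$, $b$, $\sigma_0$ and \eqref{F}, and it exchanges (iii) and (iv).

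Let $\M$ be the Hardy--Littlewood maximal operator of $M$. It preserves $G$-invariance.

\begin{lem}\label{Lem:max}
If $1<p,r<\infty$, then $\|\M f\|_{p,r}\lesssim\|f\|_{p,r}$.
\end{lem}

\begin{proof}
Put $F=N_rf$ and $\Phi=N_r(\M f)$, and assume that $\|F\|_p=1$. Let $H\ge0$ be invariant with $\|H\|_{p'}=1$, and define
$$w_1=\sum_{i\ge0}\frac{\M^iF}{(2\|\M\|_{L^p\to L^p})^i},\qquad w_2=\sum_{i\ge0}\frac{\M^iH}{(2\|\M\|_{L^{p'}\to L^{p'}})^i}.$$
These functions are invariant and satisfy $w_1\ge F$, $w_2\ge H$, $\int w_1w_2\le4$, $\M w_1\lesssim w_1$ and $\M w_2\lesssim w_2$. So $w=w_1^{1-r}w_2$ is an invariant $A_r$ weight whose constant is bounded independently of $f$ and $H$. By Muckenhoupt's theorem on doubling spaces \cite{Calderon}, $\M$ is bounded on $L^r(w)$ with a bound depending only on that constant. Using \eqref{Fubini} twice,
$$\int\Phi^rw=\int(\M f)^rw\lesssim\int|f|^rw=\int F^rw\le\int w_1w_2\le4.$$
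Therefore $\int\Phi H\le\int\Phi w_2\le(\int\Phi^rw)^{1/r}(\int w_1w_2)^{1/r'}\lesssim1$. Now take the supremum over $H$.
\end{proof}

\subsection{The size of the orbits}

We call a positive sequence $(v_j)_{j\ge0}$ \emph{lacunary} if there are $C,\varepsilon>0$ such that $v_{j+i}\le C2^{-\varepsilon i}v_j$ for all $i,j\ge0$. In that case, for $\gamma,\lambda>0$,
\begin{equation}\label{geom}
\sum_{v_j\le\lambda}v_j^\gamma\lesssim\lambda^\gamma,\qquad\sum_{v_j>\lambda}v_j^{-\gamma}\lesssim\lambda^{-\gamma}.
\end{equation}
To see this, compare the first sum with its first term and the second with its last term. Splitting at $\lambda=(Y/X)^{1/\eta}$ we deduce that
\begin{equation}\label{Hedberg}
\sum_jv_j^\gamma\min\{X,v_j^{-\eta}Y\}\lesssim X^{1-\gamma/\eta}\,Y^{\gamma/\eta},\qquad 0<\gamma<\eta,\quad X,Y>0.
\end{equation}
These constants depend only on $C,\varepsilon,\gamma,\eta$.

Let $\delta(x,y)=\min_{g\in G}\rho(x,gy)$. This is a continuous pseudometric on $M$. The two volume functions that we need are
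$$V(x,t)=|\{y\in M:\delta(x,y)\le t\}|,\qquad W(x,t)=|\{g\in G:\rho(gx,x)\le t\}|.$$
Both are invariant in $x$ and nondecreasing in $t$. We abbreviate $V_j(x)=V(x,t_j)$ and $W_j(x)=W(x,t_j)$.

\begin{lem}\label{Lem:vol}
The following hold uniformly in $x,y\in M$ and $0<t\le1$.
\begin{enumerate}[\upshape(a)]
\item $V(x,t)W(x,t)\sim t^n$, $V(x,2t)\sim V(x,t)$ and $W(x,2t)\sim W(x,t)$. If $\delta(x,y)\le t$, then $V(x,t)\sim V(y,t)$ and $W(x,t)\sim W(y,t)$.
\item $t^{e_+}\lesssim W(x,t)\lesssim t^{e_-}$.
\item The sequence $(V_j(x))_j$ is lacunary. If $e_->0$, so is $(W_j(x))_j$.
\end{enumerate}
Moreover, if $e=\dim Gx$, then $W(x,t)\sim t^e$ and $V(x,t)\sim t^{n-e}$, with constants that depend on the orbit.
\end{lem}

\begin{proof}
(a) For $t>0$ let $P(x,t)$ be the largest number of points of $Gx$ at mutual distances greater than $t$, and let $\{x_i\}$ be such a family. The balls $B(x_i,t/2)$ are disjoint, the balls $B(x_i,t)$ cover $Gx$, and the balls $B(x_i,2t)$ cover $\{\delta(x,\cdot)\le t\}$. Also $|\{g:\rho(gx,x_i)\le\tau\}|=W(x,\tau)$ for every $\tau$. It follows that
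$$V(x,t)\sim P(x,t)\min\{t,1\}^n,\qquad P(x,t)^{-1}\le W(x,t)\le P(x,2t)^{-1}.$$
By comparison of volumes, a ball of radius $2t$ contains a bounded number of the $x_i$. Hence $P(x,t)\sim P(x,2t)$, which gives the first three relations. If $\delta(x,y)\le t$, then $V(x,t)\le V(y,2t)\lesssim V(y,t)$, and the other two follow. The last assertion of the lemma also follows, since $Gx$ is a compact embedded submanifold and so $P(x,t)\sim t^{-e}$ for fixed $x$.

(b) Fix a Euclidean norm on the Lie algebra $\mathfrak g$, and let $L_x\xi=\frac d{d\tau}\big|_{\tau=0}\exp(\tau\xi)x$. The linear map $L_x:\mathfrak g\to T_xM$ has rank $\dim Gx$ and uniformly bounded norm. Since $G$ acts by isometries, the curve $\exp(\tau\xi)x$ has constant speed, so $\rho(\exp(\xi)x,x)\le|L_x\xi|$. Choose $\eta>0$ such that $\exp$ is a diffeomorphism near $\{|\xi|\le\eta\}$. The set $\{|\xi|\le\eta:|L_x\xi|\le t\}$ contains all points of that ball within distance $ct$ of $\ker L_x$. Its measure is thus $\gtrsim t^{\dim Gx}\ge t^{e_+}$, which proves the lower bound.

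For the upper bound we may suppose that $e_->0$. Given $x_0$, pick $\xi_1,\dots,\xi_{e_-}$ with $L_{x_0}\xi_i$ linearly independent, and put $\Theta_x(u)=\exp(\sum u_i\xi_i)x$. The derivative in $u$ is continuous in $(x,u)$ and injective at $(x_0,0)$. Working in a chart, we find $c>0$ such that $\rho(\Theta_x(u),\Theta_x(u'))\ge c|u-u'|$ for $|u|,|u'|\le c$ and all $x$ near $x_0$. So $P(x,t)\gtrsim t^{-e_-}$ near $x_0$, and by compactness on all of $M$.

(c) Let $t_*$ be half the distance between two fixed distinct orbits. Then $\max_y\delta(x,y)\ge t_*$ for every $x$. As $M$ is connected, for $t\le t_*$ there is $y$ with $\delta(x,y)=3t/4$. By (a),
$$V(x,t)-V(x,t/4)\ge V(y,t/4)\ge cV(x,t),$$
and iteration shows that $(V_j(x))$ is lacunary.

Suppose that $e_->0$, and let $G^0$ be the identity component of $G$. The function $x\mapsto\max_{g\in G^0}\rho(gx,x)$ is continuous and positive, so it has a minimum $t_{**}>0$. For $t\le t_{**}$ the connected set $G^0x$ contains a point $z$ with $\rho(x,z)=3t/4$. The balls $B(x,t/4)$ and $B(z,t/4)$ are disjoint subsets of $B(x,t)$. Thus $W(x,t)\ge2W(x,t/4)$, and we iterate again.
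\end{proof}

Since $V_j^aW_j^b\sim t_j^{na}W_j^{b-a}$, part (b) and \eqref{sigma0} give
\begin{equation}\label{key}
t_j^{\sigma_0}\lesssim V_j(x)^aW_j(x)^b,\qquad x\in M,\ j\ge0.
\end{equation}

\subsection{The kernel of the fractional integral}

Let $\mathcal H_\tau$ be the heat kernel of $M$. The kernel of $(-\Delta_M)^{-\sigma/2}$ is
\begin{equation}\label{kernel}
\K_\sigma(x,y)=\frac1{\Gamma(\sigma/2)}\int_0^\infty e^{-\kappa\tau}\mathcal H_\tau(x,y)\,\tau^{\sigma/2-1}d\tau.
\end{equation}
We use the Gaussian bounds \cite{LY}
$$\tau^{-n/2}e^{-C\rho(x,y)^2/\tau}\lesssim\mathcal H_\tau(x,y)\lesssim\tau^{-n/2}e^{-c\rho(x,y)^2/\tau},\qquad0<\tau\le1,$$
together with $\mathcal H_\tau\sim1$ for $\tau\ge1$. They show that $\K_\sigma$ is comparable to $\rho^{\sigma-n}$, $\log(2/\rho)$ or $1$, according as $\sigma<n$, $\sigma=n$ or $\sigma>n$. In all three cases, for $f\ge0$,
$$(-\Delta_M)^{-\sigma/2}f\sim T_\sigma f:=\sum_{j\ge0}t_j^\sigma A_jf,\qquad A_jf(x)=t_j^{-n}\int_{B(x,t_j)}f(y)\,dy.$$
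In particular the fractional integral is bounded on $L^1(M)$, so it is defined on all our spaces. To study its boundedness it is enough to consider $T_\sigma$ on nonnegative functions.

For a function $\phi$ on $G$ put
$$S_j^{x,y}\phi(g)=\int_G\one_{\{\rho(gx,hy)\le t_j\}}\,\phi(h)\,dh.$$
With the notation $f_y(h)=f(hy)$, identity \eqref{Fubini} gives
\begin{equation}\label{rep}
A_jf(gx)=t_j^{-n}\int_MS_j^{x,y}f_y(g)\,dy.
\end{equation}

\begin{lem}\label{Lem:scale}
For $1\le r,s\le\infty$ we have
\begin{equation}\label{Young}
\|S_j^{x,y}\phi\|_{L^s(G)}\lesssim\one_{\{\delta(x,y)\le t_j\}}W_j(y)^{1-b}\|\phi\|_{L^r(G)}.
\end{equation}
If $f\ge0$, $F=N_rf$ and $\bar A_jF(x)=V_j(x)^{-1}\int_{\delta(x,y)\le t_j}F(y)\,dy$, then
\begin{equation}\label{scale}
N_s(A_jf)\lesssim W_j^{-b}\,\bar A_jF.
\end{equation}
Furthermore, for $1\le p\le\infty$,
\begin{equation}\label{avg}
\bar A_jF\lesssim\min\{\M F,\,V_j^{-1/p}\|F\|_p\},\qquad\|\bar A_jF\|_p\lesssim\|F\|_p.
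\end{equation}
\end{lem}

\begin{proof}
The kernel of $S_j^{x,y}$ is $\one_U(g^{-1}h)$, where $U=\{h:\rho(x,hy)\le t_j\}$. This set is empty if $\delta(x,y)>t_j$. If $h_0,h\in U$, then $\rho(h_0^{-1}hy,y)\le2t_j$, so $|U|\le W(y,2t_j)\lesssim W_j(y)$. Young's inequality on $G$ gives \eqref{Young} for $r\le s$. The case $s<r$ follows from the case $s=r$.

Next apply Minkowski's inequality and \eqref{Young} to \eqref{rep}. When $\delta(x,y)\le t_j$, Lemma \ref{Lem:vol}(a) gives $t_j^{-n}W_j(y)^{1-b}\sim W_j(x)^{-b}V_j(x)^{-1}$, and we obtain \eqref{scale}.

The bound $\bar A_jF\le V_j^{-1/p}\|F\|_p$ is H\"older's inequality. Finally, $\{\delta(x,\cdot)\le t_j\}$ is covered by $P(x,t_j)\sim V_j(x)t_j^{-n}$ balls of radius $2t_j$ centred on $Gx$. The invariant function $F$ has the same integral over each of them. Hence $\bar A_jF(x)\lesssim t_j^{-n}\int_{B(x,2t_j)}F$, which implies the other two bounds in \eqref{avg}.
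\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}: sufficiency}

Let $f\ge0$ and $F=N_rf$. By \eqref{key} and \eqref{scale},
\begin{equation}\label{basic}
t_j^{\sigma_0}N_s(A_jf)\lesssim V_j^a\,\bar A_jF.
\end{equation}

\subsubsection{The case $\sigma>\sigma_0$}
If $p<q$, then \eqref{avg} gives $V_j^a\bar A_jF\lesssim\|F\|_p^{1-p/q}(\bar A_jF)^{p/q}$, and therefore $\|V_j^a\bar A_jF\|_q\lesssim\|F\|_p$. If $q\le p$, then $a=0$ and the same bound is immediate. So $\|T_\sigma f\|_{q,s}\lesssim\sum_jt_j^{\sigma-\sigma_0}\|f\|_{p,r}$, and the series converges.

For compactness take $\sigma_0<\sigma'<\sigma$ and split the integral \eqref{kernel} at $\tau=\varepsilon$. The part $\tau>\varepsilon$ is a continuous kernel, so it defines a compact operator from $L^1(M)$ into $C(M)$. The part $\tau<\varepsilon$ is at most $C\varepsilon^{(\sigma-\sigma')/2}\K_{\sigma'}$, so its norm from $L^p(L^r)$ into $L^q(L^s)$ tends to zero with $\varepsilon$.

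In the rest of this subsection $\sigma=\sigma_0>0$.

\subsubsection{Case {\rm(i)}}
We sum \eqref{basic} by means of \eqref{avg} and \eqref{Hedberg}, with $v_j=V_j(x)$, $\gamma=a$ and $\eta=1/p$. The result is
\begin{equation}\label{pointwise}
N_s(T_\sigma f)\lesssim(\M F)^{p/q}\|F\|_p^{1-p/q}.
\end{equation}
Now take $L^q$ norms and use the boundedness of $\M$ on $L^p(M)$.

\subsubsection{Case {\rm(ii)}}
Here $\sigma=e_+b$, so $e_+>0$. The interval $[q,p]$ meets $(1,\infty)$. By the inclusions between the spaces we may then assume that $1<p=q<\infty$. Estimate \eqref{scale} with $s=\infty$, together with Lemma \ref{Lem:vol}(b) and \eqref{avg}, shows that $A_jf\lesssim t_j^{-e_+/r}\M F$ a.e. We also have $A_jf\lesssim\M f$. From \eqref{Hedberg} with $v_j=t_j^{e_+}$, $\gamma=b$ and $\eta=1/r$ we get $T_\sigma f\lesssim(\M f)^{r/s}(\M F)^{1-r/s}$. Since $\M F$ is invariant,
$$N_s(T_\sigma f)\lesssim\big(N_r(\M f)\big)^{r/s}(\M F)^{1-r/s}.$$
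H\"older's inequality and Lemma \ref{Lem:max} give $\|T_\sigma f\|_{p,s}\lesssim\|f\|_{p,r}$.

\subsubsection{Cases {\rm(iii)}, {\rm(iv)} and {\rm(v)}}
The following lemma replaces the maximal function at these endpoints.

\begin{lem}\label{Lem:lac}
Let $(v_j)$ be lacunary, and let $Q_j$ be positive linear operators on functions on $G$ such that $\|Q_j\phi\|_w\le Cv_j^{1/w-1/u}\|\phi\|_u$ whenever $1\le u\le w\le\infty$. Let $1<r<s\le\infty$ and $b=1/r-1/s$. Then
\begin{enumerate}[\upshape(a)]
\item $\sum_j(v_j^b\|Q_j\phi\|_s)^r\lesssim\|\phi\|_r^r$;
\item if $s<\infty$, also $\|\sum_jv_j^bQ_j\phi\|_s\lesssim\|\phi\|_r$.
\end{enumerate}
The constants depend only on $r$, $s$, $C$ and the lacunarity constants.
\end{lem}

\begin{proof}
(a) Give the integer $j$ the mass $v_j$, and consider the sublinear map $\phi\mapsto(v_j^{-1/s}\|Q_j\phi\|_s)_j$. For $1\le u<s$ its $j$-th entry is at most $Cv_j^{-1/u}\|\phi\|_u$. This entry can exceed $\lambda$ only if $v_j\le(C\|\phi\|_u/\lambda)^u$, so the map is of weak type $(u,u)$ by \eqref{geom}. By the Marcinkiewicz theorem it is of strong type $(r,r)$, and this is (a).

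(b) Let $1\le u<1/b$, $1/w=1/u-b$ and $\|\phi\|_u=1$. For $\tau>0$, \eqref{geom} gives
$$\Big\|\sum_{v_j>\tau}v_j^bQ_j\phi\Big\|_\infty\le C_1\tau^{-1/w},\qquad\Big\|\sum_{v_j\le\tau}v_j^bQ_j\phi\Big\|_u\lesssim\tau^b.$$
Choose $\tau$ so that $C_1\tau^{-1/w}=\lambda/2$. The whole sum then exceeds $\lambda$ in modulus on a set of measure $\lesssim\lambda^{-u}\tau^{bu}\sim\lambda^{-w}$. Since $1<r<1/b$, the Marcinkiewicz theorem yields (b).
\end{proof}

By duality we need only treat (iii) and (v). So $p=1$, $a=1-1/q$, $1<r<s$, and \eqref{F} holds. By \eqref{rep} and Minkowski's inequality, it suffices to prove that
\begin{equation}\label{goal}
\|\Psi\|_{L^q(M)}\lesssim\|\phi\|_{L^r(G)},\qquad\text{where }\ \Psi(x)=\Big\|\sum_jt_j^{\sigma-n}S_j^{x,y}\phi\Big\|_{L^s(G)},
\end{equation}
uniformly in $y\in M$ and $\phi\ge0$. We fix $y$ and write $V_j=V_j(y)$, $W_j=W_j(y)$.

We claim that there is a lacunary sequence $(v_j)$ such that
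\begin{equation}\label{vj}
v_j\lesssim W_j\qquad\text{and}\qquad t_j^\sigma\lesssim V_j^av_j^b,
\end{equation}
with all constants independent of $y$. If $e_->0$, then $v_j=W_j$ works, by Lemma \ref{Lem:vol}(c) and \eqref{key}. If $e_-=0$, there is a finite orbit, and \eqref{F} says that $\sigma>na$. By \eqref{sigma0} we then have $b>a$, $e_+>0$ and $\sigma=na+e_+(b-a)$. In this case we take
$$v_j=t_j^{e_+(1-a/b)}W_j^{a/b}.$$
This sequence is lacunary because $W_j$ is nonincreasing. Lemma \ref{Lem:vol} gives $v_j\lesssim W_j$ and $V_j^av_j^b\sim t_j^{na+e_+(b-a)}=t_j^\sigma$. The claim is proved.

Define
$$Q_j\phi(g)=W_j^{-1}\int_G\one_{\{\rho(gy,hy)\le2t_j\}}\,\phi(h)\,dh.$$
By Young's inequality and $v_j\lesssim W_j$, these operators satisfy the hypothesis of Lemma \ref{Lem:lac}. Given $x$, choose $g_x\in G$ with $\rho(x,g_xy)=\delta(x,y)$. If $\rho(gx,hy)\le t_j$, then $\delta(x,y)\le t_j$ and so $\rho(gg_xy,hy)\le2t_j$. Hence
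$$S_j^{x,y}\phi(g)\le\one_{\{\delta(x,y)\le t_j\}}W_j\,Q_j\phi(gg_x).$$
By \eqref{vj}, $t_j^{\sigma-n}W_j\sim t_j^\sigma V_j^{-1}\lesssim V_j^{-1/q}v_j^b$. The element $g_x$ does not depend on $j$, and Haar measure is right invariant. Therefore
\begin{equation}\label{Psi}
\Psi(x)\lesssim\Big\|\sum_{j:\ t_j\ge\delta(x,y)}V_j^{-1/q}v_j^b\,Q_j\phi\Big\|_{L^s(G)}.
\end{equation}

In case (v) we have $q=\infty$, and \eqref{goal} follows from \eqref{Psi} and Lemma \ref{Lem:lac}(b). In case (iii) put $c_j=v_j^b\|Q_j\phi\|_s$. The sets $\{t_{i+1}<\delta(\cdot,y)\le t_i\}$ have measure at most $V_i$, and they cover $M$ except for the null set $Gy$. Using the lacunarity of $(V_j)$, we find
$$\|\Psi\|_q^q\lesssim\sum_i\Big(\sum_{j\le i}(V_i/V_j)^{1/q}c_j\Big)^q\lesssim\sum_i\Big(\sum_{j\le i}2^{-\varepsilon(i-j)/q}c_j\Big)^q\lesssim\sum_jc_j^q.$$
Since $q\ge r$, Lemma \ref{Lem:lac}(a) gives \eqref{goal}.

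\subsection{Proof of Theorem \ref{Thm:main}: necessity}

We test the operator near one orbit $O=Gy$, and the constants may now depend on $O$. Let $e=\dim O$, let $\nu$ be the invariant probability measure on $O$, and set
$$R_j\psi(z)=t_j^{-e}\int_{O\cap B(z,t_j)}\psi\,d\nu,\qquad z\in O.$$
By Lemma \ref{Lem:vol}, $\nu(O\cap B(z,t))\sim t^e$ for $0<t\le1$.

\begin{lem}\label{Lem:orbit}
Fix an integer $L\ge0$.
\begin{enumerate}[\upshape(a)]
\item If $\|\sum_{j\ge L}t_j^{eb}R_j\psi\|_{L^s(\nu)}\lesssim\|\psi\|_{L^r(\nu)}$ for all $\psi\ge0$, then $e>0$ and $1<r<s<\infty$.
\item If $q<\infty$ and $\sum_{j\ge L}\|t_j^{eb}R_j\psi\|_{L^s(\nu)}^q\lesssim\|\psi\|_{L^r(\nu)}^q$ for all $\psi\ge0$, then $e>0$, $1<r<s$ and $r\le q$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases the choice $\psi=1$ forces $eb>0$, that is, $e>0$ and $r<s$. Let $\chi_j$ be the indicator function of $O\cap B(y,t_{j+1})$, and put $\psi_{J,u}=\sum_{L\le j<J}t_j^{-e/u}\chi_j$. The balls are nested and, for $u<\infty$, the coefficients grow geometrically. So $\psi_{J,u}^u\sim\sum_{L\le j<J}t_j^{-e}\chi_j$, and
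$$\|\psi_{J,u}\|_u\sim(J-L)^{1/u}\quad(u<\infty),\qquad\|\psi_{J,\infty}\|_\infty=J-L.$$

Suppose that $r=1$ and take $\psi=t_J^{-e}\chi_J$. Then $\|\psi\|_1\sim1$, while $t_j^{eb}R_j\psi\gtrsim t_j^{-e/s}\chi_j$ for $j<J$. Both inequalities fail as $J\to\infty$. Thus $r>1$. The operators $R_j$ are symmetric, so in (a) duality also gives $s<\infty$.

In (b) take $\psi=\psi_{J,r}$. For $L\le j<J$ we have $R_j\psi\gtrsim t_j^{-e/r}\chi_j$, and so $\|t_j^{eb}R_j\psi\|_s\gtrsim1$. It follows that $(J-L)^{1/q}\lesssim(J-L)^{1/r}$ for all $J>L$, whence $r\le q$.
\end{proof}

We also need a consequence of the principal orbit theorem and the slice theorem \cite[Sections IV.3 and VI.2]{Bredon}. There are an orbit $O$ of dimension $e=e_+$ and an equivariant diffeomorphism from $O\times\Real^{n-e}$, with $G$ acting on the first factor only, onto an open subset of $M$. Let $D$ be the closed unit ball of $\Real^{n-e}$. We identify the compact set $O\times D$ with its image. On it, the distance and the measure of $M$ are comparable to the product ones.

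Assume from now on that $T_\sigma$ is bounded from $L^p(L^r)$ into $L^q(L^s)$.

\subsubsection{The inequality $\sigma\ge\sigma_0$}\label{sss:test}
We may suppose that $\sigma_0>0$. Let $O=Gy$ be a critical orbit. If $a=0$ we take the principal orbit just described, which is critical. For small $t$ we use the following sets $\Omega_t$, whose norms are listed for all $1\le u,w\le\infty$:
$$\begin{array}{lll}
a>0,\ b>0:\quad&\Omega_t=B(y,t),&\|\one_{\Omega_t}\|_{u,w}\sim t^{(n-e)/u+e/w};\\[2pt]
a>0,\ b=0:&\Omega_t=\{\delta(\cdot,y)\le t\},&\|\one_{\Omega_t}\|_{u,w}\sim t^{(n-e)/u};\\[2pt]
a=0,\ b>0:&\Omega_t=(O\cap B(y,t))\times D,\quad&\|\one_{\Omega_t}\|_{u,w}\sim t^{e/w}.
\end{array}$$
These values come from Lemma \ref{Lem:vol}. For the first one, note that $|\{g:gx\in B(y,t)\}|$ vanishes if $\delta(x,y)>t$, is always at most $W(x,2t)$, and is at least $W(x,t/2)$ if $\delta(x,y)\le t/2$.

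In each case there is $C$ such that $|\Omega_t\cap B(x,Ct)|\gtrsim t^n$ for all $x\in\Omega_t$. Hence $T_\sigma\one_{\Omega_t}\gtrsim t^\sigma\one_{\Omega_t}$, and the functions $\varphi_t=\one_{\Omega_t}/\|\one_{\Omega_t}\|_{p,r}$ satisfy
\begin{equation}\label{test}
\|T_\sigma\varphi_t\|_{q,s}\gtrsim t^{\sigma-\sigma_0}.
\end{equation}
Letting $t\to0$ we get $\sigma\ge\sigma_0$. From here on $\sigma=\sigma_0$.

\subsubsection{The case $p>1$, $q<\infty$}
If $p<q$, then (i) holds. If $q\le p$, then $\sigma=eb$ with $e=e_+$. Let $O$ be the principal orbit and $\psi\ge0$. Put $f(z,\zeta)=\psi(z)$ on $O\times D$, and $f=0$ elsewhere, so that $\|f\|_{p,r}\sim\|\psi\|_r$. There is $L$ such that, for $j\ge L$ and $(z,\zeta)\in O\times D$,
$$B((z,\zeta),t_{j-L})\supset(O\cap B(z,t_j))\times\{\zeta'\in D:|\zeta'-\zeta|\le t_j\}.$$
Thus $A_{j-L}f(z,\zeta)\gtrsim R_j\psi(z)$ on $O\times D$. The hypothesis of Lemma \ref{Lem:orbit}(a) follows, and we obtain (ii).

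\subsubsection{The cases $p=1$ and $q=\infty$}
Let $p=1$, and let $O=Gy$ be \emph{any} critical orbit. Then $\sigma-n+e=eb-(n-e)/q$. Given $\psi\ge0$ on $O$ and $J\ge2$, put
$$f(x)=t_J^{-n}\int_{O\cap B(x,t_J)}\psi\,d\nu.$$
We have $f(gx)=t_J^{-n}S_J^{x,y}\phi(g)$ with $\phi(h)=\psi(hy)$. So \eqref{Young} with $s=r$ gives
$$\|f\|_{1,r}\lesssim t_J^{-n}W_J(y)V_J(y)\|\psi\|_r\lesssim\|\psi\|_r,$$
uniformly in $J$.

Let $2\le j\le i\le J$ and $\delta(x,y)\le t_i$, and choose $z\in O$ with $\rho(x,z)\le t_i$. The ball $B(x,t_{j-2})$ contains $B(z',t_J)$ for every $z'\in B(z,t_j)$. By Fubini's theorem, $A_{j-2}f(x)\gtrsim t_j^{e-n}R_j\psi(z)$. The same is true with $(gx,gz)$ in place of $(x,z)$. Consequently
\begin{equation}\label{lower}
N_s(T_\sigma f)(x)\gtrsim\Big\|\sum_{j=2}^it_j^{eb-(n-e)/q}R_j\psi\Big\|_{L^s(\nu)}\qquad\text{if }\delta(x,y)\le t_i,\ 2\le i\le J.
\end{equation}

If $q=\infty$, take $i=J$ and let $J\to\infty$. Lemma \ref{Lem:orbit}(a) gives $e>0$ and $1<r<s<\infty$. Since the critical orbit was arbitrary, (v) holds.

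If $q<\infty$, choose $L'$ such that $V_{i+L'}(y)\le V_i(y)/2$ for all $i$. The sets $\{t_{i+L'}<\delta(\cdot,y)\le t_i\}$ have bounded overlap and measure $\sim t_i^{n-e}$. On the $i$-th set we keep only the term $j=i$ of \eqref{lower}. This gives
$$\sum_{i=2}^J\|t_i^{eb}R_i\psi\|_s^q\lesssim\|T_\sigma f\|_{q,s}^q\lesssim\|\psi\|_r^q.$$
Letting $J\to\infty$ and applying Lemma \ref{Lem:orbit}(b) to each critical orbit, we obtain (iii). In the remaining case $p>1$, $q=\infty$, duality gives (iv).

\subsubsection{Failure of compactness}
We now know that one of (i)--(v) holds. In the three cases of \S\ref{sss:test}, $\|\varphi_t\|_{L^1(M)}$ is comparable to $t^{(n-e)/p'+e/r'}$, $t^{(n-e)/p'}$ and $t^{e/r'}$, respectively. Each exponent is positive. In the first case either $p>1$, or (iii) or (v) holds and then $r>1$ and $e>0$. In the second case (i) must hold. In the third (ii) must hold, and $e>0$ because $\sigma=eb$.

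So $\varphi_t\to0$ in $L^1(M)$, and hence $(-\Delta_M)^{-\sigma/2}\varphi_t\to0$ in $L^1(M)$. By \eqref{test}, the $L^q(L^s)$ norms of these images stay away from zero. No sequence of them with $t\to0$ can converge in $L^q(L^s)$, so the operator is not compact. This completes the proof of Theorem \ref{Thm:main}. \qed

\begin{rem}
The proof of \eqref{pointwise} is valid for $p=1<q<\infty$ as well. Since $\M$ is of weak type $(1,1)$, for $\sigma=\sigma_0$ we get $\|N_s((-\Delta_M)^{-\sigma/2}f)\|_{L^{q,\infty}(M)}\lesssim\|f\|_{1,r}$, whether or not (iii) holds.
\end{rem}

\section{Fractional integrals for Jacobi expansions}\label{Section:Jacobi}

For $\theta,\varphi\in(0,\pi)$ put $X=\sin\frac\theta2\sin\frac\varphi2$ and $Y=\cos\frac\theta2\cos\frac\varphi2$. For $\gamma>-1/2$ let $\Pi_\gamma$ be the probability measure on $[-1,1]$ with density proportional to $(1-u^2)^{\gamma-1/2}$, and let $\Pi_{-1/2}$ give mass $1/2$ to each of $\pm1$. For $\alpha,\beta\ge-1/2$ the Poisson kernel of $\J^{\alpha,\beta}$ is
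\begin{equation}\label{Poisson}
\mathcal P_t^{\alpha,\beta}(\theta,\varphi)=\frac{\Gamma(\alpha+\beta+2)\sinh\frac t2}{2^{\alpha+\beta+1}\Gamma(\alpha+1)\Gamma(\beta+1)}\iint\frac{d\Pi_\alpha(u)\,d\Pi_\beta(v)}{(\cosh\frac t2-uX-vY)^{\alpha+\beta+2}},
\end{equation}
see \cite[Proposition 4.1]{NS0} or \cite[Section 2.1]{CRS}. If $\alpha+\beta>-1$, the kernel of $(\J^{\alpha,\beta})^{-\sigma/2}$ with respect to $d\mu_{\alpha,\beta}$ is $\K_\sigma^{\alpha,\beta}=\Gamma(\sigma)^{-1}\int_0^\infty\mathcal P_t^{\alpha,\beta}\,t^{\sigma-1}dt$. For these parameters, the theorem of Nowak and Roncal \cite[Theorem 2.3]{NR} says that
\begin{equation}\label{NR}
(\J^{\alpha,\beta})^{-\sigma/2}:L^p(d\mu_{\alpha,\beta})\to L^q(d\mu_{\alpha,\beta})\text{ is bounded}\iff(p,q)\in\mathcal R(\sigma,2\max\{\alpha,\beta\}+2).
\end{equation}

\begin{lem}\label{Lem:comp}
There is an absolute constant $C$ such that
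$$X^{\alpha'-\alpha}Y^{\beta'-\beta}\K_\sigma^{\alpha',\beta'}(\theta,\varphi)\le C\,\K_\sigma^{\alpha,\beta}(\theta,\varphi)$$
whenever $\alpha'\ge\alpha\ge-1/2$, $\beta'\ge\beta\ge-1/2$, $\alpha+\beta>-1$ and $\sigma>0$.
\end{lem}

\begin{proof}
Let $I_\gamma$ be the modified Bessel function. We insert in \eqref{Poisson} the identities
$$\Gamma(\lambda)x^{-\lambda}=\int_0^\infty e^{-\tau x}\tau^{\lambda-1}d\tau,\qquad\int e^{zu}\,d\Pi_\gamma(u)=\Gamma(\gamma+1)(2/z)^\gamma I_\gamma(z).$$
This leads to
\begin{equation}\label{Bessel}
X^\alpha Y^\beta\,\mathcal P_t^{\alpha,\beta}(\theta,\varphi)=\frac12\sinh\frac t2\int_0^\infty e^{-\tau\cosh\frac t2}I_\alpha(\tau X)I_\beta(\tau Y)\,\tau\,d\tau.
\end{equation}
For $z>0$ the function $\gamma\mapsto I_\gamma(z)$ decreases on $[0,\infty)$, see \cite[\S10.37]{NIST}. For $-1/2\le\gamma\le0$, the power series and the asymptotics at infinity give, with absolute constants,
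$$I_\gamma(z)\sim\Big(\frac z{1+z}\Big)^\gamma\frac{e^z}{\sqrt{1+z}},$$
and the right-hand side also decreases in $\gamma$. Hence $I_{\gamma'}(z)\le C_0I_\gamma(z)$ for all $\gamma'\ge\gamma\ge-1/2$, with $C_0$ absolute. Apply this to both factors in \eqref{Bessel} and integrate in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Jacobi}]
Since $d\mu_{\alpha_j,\beta_j}=u_j^2\,d\mu_{\alpha,\beta}$, Lemma \ref{Lem:comp} gives
$$|u_j(\J^{\alpha_j,\beta_j})^{-\sigma/2}(u_j^{-1}f_j)|\le C\,(\J^{\alpha,\beta})^{-\sigma/2}|f_j|.$$
By Minkowski's inequality, the $\ell^r$ norm of the right-hand side is at most $C(\J^{\alpha,\beta})^{-\sigma/2}(\|(f_j)_j\|_{\ell^r})$. Sufficiency now follows from \eqref{NR}. So does necessity, if we take $f_j=0$ for $j\ge1$.
\end{proof}

\section{Fractional integrals on compact Riemannian symmetric spaces}\label{Section:symmetric}

\subsection{The isotropy action and proof of Theorem \ref{Thm:sym}}

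The isotropy group fixes a point, so $e_-=0$. By the polar decomposition of a symmetric space of compact type, its orbits of greatest dimension have codimension equal to the rank \cite[Chapter VII]{Helgason}. Thus $e_+=n-k>0$, and \eqref{sigma0} gives $\sigma_0=ka+(n-k)\max\{a,b\}$. The finite orbits are critical exactly when $\sigma_0=na$, that is, when $b\le a$. If $r=s$, then $\sigma_0=na$ and only case (i) of Theorem \ref{Thm:main} can occur, which gives the set $\mathcal R(\sigma,n)$. \qed

\subsection{The sphere and the real projective space}

On $\S^d$ the isotropy group of $(1,0,\dots,0)$ is $O(d)$. At the point $(\cos\theta,x'\sin\theta)$, $x'\in\S^{d-1}$, the function $N_rf$ is the normalized $L^r(\S^{d-1})$ norm of $f$ in the variable $x'$. Up to a constant factor, $\|f\|_{p,2}$ is therefore the norm used in \cite{CRS}, where $\kappa=(\frac{d-1}2)^2$. The same is true on $P_d(\Real)$, because lifting a function to an even function on $\S^d$ commutes with $N_r$. So Theorem \ref{Thm:sym} contains \cite[Theorem 1.1]{CRS}.

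\subsection{The projective spaces $\CP$, $\HP$ and $\Ca$}

We recall what we need from \cite[Section 3.3]{CRS}, which is based on \cite[Section 4]{Sherman}. The operator $-\Delta_M$ is normalized to have eigenvalues $(i+\frac{m+d}2)^2$, $i\ge0$. There is a bounded linear map
$$E:L^1(M)\to L^1\big(\mathbb B^{d+1},|x|^{-1}(1-|x|)^m\,dx\big),$$
where $\mathbb B^{d+1}$ is the unit ball of $\Real^{d+1}$. It takes the finite sums of eigenfunctions onto the polynomials in $x$ and $|x|$. Let $\{Y_{j,i}\}_i$ be an orthonormal basis of the spherical harmonics of degree $j$ on $\S^d$, and put
$$f_{j,i}(\theta)=\int_{\S^d}Ef\big(x'\cos^2\tfrac\theta2\big)\overline{Y_{j,i}(x')}\,dx'.$$
Up to a constant factor, the mixed norm of \cite{CRS} is
$$[f]_p=\Big\|\Big(\sum_{j,i}|f_{j,i}|^2\Big)^{1/2}\Big\|_{L^p(d\mu_{m,d-1})}.$$
Finally, if $f$ is a finite sum of eigenfunctions and $u_j=(\cos\frac\theta2)^{2j}$, then
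\begin{equation}\label{intertwine}
\big((-\Delta_M)^{-\sigma/2}f\big)_{j,i}=u_j(\J^{m,d-1+2j})^{-\sigma/2}(u_j^{-1}f_{j,i}).
\end{equation}
This is an identity between eigenfunction expansions, so it holds for every $\sigma>0$.

\begin{proof}[Proof of Theorem \ref{Thm:proj}]
Both sides of \eqref{intertwine} are continuous from $L^1(M)$ into $L^1(d\mu_{m,d-1})$, the right-hand one by Theorem \ref{Thm:Jacobi} with $p=q=1$. By density the identity holds for all $f\in L^1(M)$. Sufficiency follows from Theorem \ref{Thm:Jacobi} with $\alpha=m$, $\beta=d-1$ and $r=2$, applied to the countable family of pairs $(j,i)$.

Conversely, suppose that the inequality holds, and choose $f$ so that $Ef$ is a polynomial in $|x|$. Only the term $j=0$ is then present. So $(\J^{m,d-1})^{-\sigma/2}$ satisfies the $L^p$--$L^q$ bound on polynomials in $\cos\theta$. This operator is bounded on $L^\infty$, so the bound passes to continuous functions by uniform approximation. Its kernel is positive, so the bound passes to all of $L^p(d\mu_{m,d-1})$ by almost everywhere approximation and Fatou's lemma. By \eqref{NR}, $(p,q)\in\mathcal R(\sigma,\max\{2m+2,2d\})$.
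\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D. R. Adams and R. J. Bagby, Translation-dilation invariant estimates for Riesz potentials, \textit{Indiana Univ. Math. J.} \textbf{23} (1974), 1051--1067.

\bibitem{BP} A. Benedek and R. Panzone, The spaces $L^p$, with mixed norm, \textit{Duke Math. J.} \textbf{28} (1961), 301--324.

\bibitem{Bredon} G. E. Bredon, \textit{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{Calderon} A. P. Calder\'on, Inequalities for the maximal function relative to a metric, \textit{Studia Math.} \textbf{57} (1976), 297--306.

\bibitem{CS} T. Chen and W. Sun, Hardy--Littlewood--Sobolev inequality on mixed-norm Lebesgue spaces, \textit{J. Geom. Anal.} \textbf{32} (2022); arXiv:1912.03712.

\bibitem{CRS} \'O. Ciaurri, L. Roncal and P. R. Stinga, Fractional integrals on compact Riemannian symmetric spaces of rank one, \textit{Adv. Math.} \textbf{235} (2013), 627--647; arXiv:1205.3957.

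\bibitem{CRS2} \'O. Ciaurri, L. Roncal and P. R. Stinga, Riesz transforms on compact Riemannian symmetric spaces of rank one, \textit{Milan J. Math.} \textbf{83} (2015), 345--370; arXiv:1308.6507.

\bibitem{DL} P. D'Ancona and R. Luc\`a, Stein--Weiss and Caffarelli--Kohn--Nirenberg inequalities with angular integrability, \textit{J. Math. Anal. Appl.} \textbf{388} (2012), 1061--1079; arXiv:1105.5930.

\bibitem{DO} J. Duoandikoetxea and O. Oruetxebarria, Weighted mixed-norm inequalities through extrapolation, \textit{Math. Nachr.} \textbf{292} (2019), 1482--1489.

\bibitem{HV} E. Hebey and M. Vaugon, Sobolev spaces in the presence of symmetries, \textit{J. Math. Pures Appl.} \textbf{76} (1997), 859--881.

\bibitem{Hedberg} L. I. Hedberg, On certain convolution inequalities, \textit{Proc. Amer. Math. Soc.} \textbf{36} (1972), 505--510.

\bibitem{Helgason} S. Helgason, \textit{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

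\bibitem{Jawerth} B. Jawerth, Some observations on Besov and Lizorkin--Triebel spaces, \textit{Math. Scand.} \textbf{40} (1977), 94--104.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \textit{Acta Math.} \textbf{156} (1986), 153--201.

\bibitem{NR} A. Nowak and L. Roncal, Potential operators associated with Jacobi and Fourier--Bessel expansions, \textit{J. Math. Anal. Appl.} \textbf{422} (2015), 148--184; arXiv:1212.6342.

\bibitem{NS0} A. Nowak and P. Sj\"ogren, Calder\'on--Zygmund operators related to Jacobi expansions, \textit{J. Fourier Anal. Appl.} \textbf{18} (2012), 717--749; arXiv:1011.3615.

\bibitem{NS} A. Nowak and P. Sj\"ogren, Sharp estimates of the Jacobi heat kernel, \textit{Studia Math.} \textbf{218} (2013), 219--244; arXiv:1111.3145.

\bibitem{NIST} F. W. J. Olver et al. (eds.), \textit{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

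\bibitem{Rubio} J. L. Rubio de Francia, Factorization theory and $A_p$ weights, \textit{Amer. J. Math.} \textbf{106} (1984), 533--547.

\bibitem{Sherman} T. O. Sherman, The Helgason Fourier transform for compact Riemannian symmetric spaces of rank one, \textit{Acta Math.} \textbf{164} (1990), 73--144.

\bibitem{TY} H. Tan and Z. Yang, Improved fractional Sobolev embeddings on closed Riemannian manifolds under isometric group actions, preprint (2026), arXiv:2603.28451.

\end{thebibliography}

\end{document}
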